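\documentclass[11pt]{amsart}

\usepackage[margin=0.88in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A Kruskal-Katona theorem for generalized colored complexes]{A Kruskal-Katona theorem for generalized colored complexes and Hilbert functions of colored quotient rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Outside the cases covered by the theorems of Macaulay, Kruskal-Katona and Frankl-F\"{u}redi-Kalai, the $f$-vectors of $(a_1,\dots,a_n)$-colored complexes and multicomplexes are not governed by the reverse-lexicographic order. We prove a Kruskal-Katona theorem that holds for every type. It gives the best constant in the inequality between any two face numbers, and a Lov\'{a}sz-type bound for all sufficiently large complexes. For type $(a,\dots,a)$, it shows that large complete complexes with equal color classes are exactly extremal. For every type, we also determine the set of all limits of normalized fine $f$-vectors: it is the union of the images of finitely many explicit polynomial maps. These results apply to the Hilbert functions of quotients of colored quotient rings, Macaulay-Lex or not. Finally, we show that recognizing Macaulay-Lex ideals is coNP-complete.
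\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:Intro}
How fast can a Hilbert function grow? For quotients of a polynomial ring, Macaulay~\cite{Macaulay} answered this question by showing that lexicographic (lex) ideals are extremal. The theorems of Kruskal and Katona~\cite{Kruskal,Katona}, Clements and Lindstr\"{o}m~\cite{CL}, and Frankl, F\"{u}redi and Kalai~\cite{FFK} give answers of the same kind over other monomial quotient rings. A monomial quotient ring in which each graded ideal shares its Hilbert function with a lex ideal is called {\it Macaulay-Lex}. The problem of finding such rings was posed by Mermin and Peeva~\cite{MP}; see \cite{Chong,Kuzmanovski,MM} for later work.

Chong~\cite{Chong} placed the rings behind these theorems in a single family. Fix a tuple $\ba=(a_1,\dots,a_n)$ of positive integers, and let $X_1,\dots,X_n$ be disjoint sets of variables. The {\it colored quotient ring} of type $\ba$ and composition $(|X_1|,\dots,|X_n|)$ is
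\[
W=\Bbbk[X_1\sqcup\dots\sqcup X_n]\big/\big(\langle X_1\rangle^{a_1+1}+\dots+\langle X_n\rangle^{a_n+1}\big).
\]
A divisor-closed set $M$ of non-zero monomials of $W$ is an {\it $\ba$-colored multicomplex}, and it is an {\it $\ba$-colored complex} if its monomials are squarefree. Write $f_j(M)$ for the number of its monomials of degree $j$, and $f_{\bb}(M)$ for the number having degree $b_i$ in $X_i$ for each $i$. These numbers form the {\it $f$-vector} and the {\it fine $f$-vector} of $M$. By passing to initial ideals, one sees that the Hilbert functions of the non-zero graded quotients of $W$ are the $f$-vectors of these multicomplexes.

Chong determined which colored quotient rings are Macaulay-Lex, and most are not. He also proved that reverse-lexicographic complexes fail to realize all $f$-vectors of $\ba$-colored complexes or multicomplexes unless $n=1$ or $\ba=(1,\dots,1)$ \cite[Thms. 1.2 and 1.3]{Chong}. This leaves the basic question unanswered for all other types: what are the inequalities, and which complexes are extremal? The purpose of this paper is to give an answer that is valid for every type. We use the following functions.

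\begin{definition}\label{defn:K}
For $\eps\in\{-1,0,1\}$, an integer $d\geq 0$ and a real number $t\geq 0$, let
\[
\phi^\eps_d(t):=\frac{t(t+\eps)\cdots(t+(d-1)\eps)}{d!},
\]
except that $\phi^{-1}_d(t):=0$ when $t<d-1$. In particular, $\phi^\eps_0=1$. For $\bx\in[0,\infty)^n$, define $K_j^\eps(\bx)$ by
\[
\sum_{j\geq 0}K^\eps_j(\bx)z^j=\prod_{i=1}^n\sum_{d=0}^{a_i}\phi_d^\eps(x_i)z^d .
\]
\end{definition}

If $\bx$ is integral, then $K^1_j(\bx)$ is the Hilbert function of the colored quotient ring of composition $\bx$. Likewise $K_j^{-1}(\bx)$ is the $f$-vector of the {\it complete} $\ba$-colored complex with $x_i$ vertices of color $i$, which contains every face that the coloring allows. The polynomial $K_j^0$ is the common leading term of the two. Our first main result says that complete complexes take over the role of reverse-lexicographic ones. We may assume $k>\max_i a_i$, since otherwise one color suffices for all faces of degree $k$ and the classical theorems apply.

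\begin{theorem}\label{main-thm-KK}
Let $1\leq \ell<k$ and $\max_i a_i<k\leq a_1+\dots+a_n$.
\begin{enumerate}
\item The function $K^0_\ell/(K^0_k)^{\ell/k}$ attains a minimum $\gamma$ on $(0,\infty)^n$. Every $\ba$-colored complex satisfies $f_\ell\geq \gamma f_k^{\ell/k}$, and the constant $\gamma$ is best possible.
\item There is a constant $m_0$ with the following property. If $M$ is an $\ba$-colored complex (resp., multicomplex) with $f_k(M)\geq m_0$, and $\eps=-1$ (resp., $\eps=1$), then there are real numbers $x_i\geq a_i$ such that
\[
f_k(M)=K_k^\eps(\bx)\qquad\text{and}\qquad f_\ell(M)\geq K_\ell^\eps(\bx).
\]
\end{enumerate}
\end{theorem}

When the $a_i$ are equal, we can locate the minimum and obtain exact results. In this case, abbreviate $K^\eps_j(t):=K_j^\eps(t,\dots,t)$, and let $c_j$ be the coefficient of $z^j$ in $(1+z+\dots+z^a/a!)^n$.

\begin{theorem}\label{main-thm-equal}
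Let $\ba=(a,\dots,a)$.
\begin{enumerate}
\item Every $\ba$-colored complex satisfies
\[
\frac{f_1}{c_1}\geq\Big(\frac{f_2}{c_2}\Big)^{1/2}\geq\dots\geq\Big(\frac{f_{na}}{c_{na}}\Big)^{1/na}.
\]
Conversely, every non-negative real solution of these inequalities is the limit, as $N\to\infty$, of the vectors $(f_j(M_N)/N^j)_j$ for some $\ba$-colored complexes $M_N$.
\item There is a constant $t_0$ with the following property. Let $M$ be an $\ba$-colored complex (resp., multicomplex), let $\eps=-1$ (resp., $\eps=1$), and let $\ell<k\leq na$. If $f_k(M)\geq K_k^\eps(t)$ for some real $t\geq t_0$, then $f_\ell(M)\geq K^\eps_\ell(t)$.
\end{enumerate}
\end{theorem}

The bound in (ii) is attained for every integer $t\geq t_0$. For $a=1$, the inequalities in (i) are the continuous form of the Frankl-F\"{u}redi-Kalai theorem. For $a=k-1$, they give the sharp shadow bound for $k$-uniform hypergraphs of chromatic number at most $n$.

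Our next result concerns all face numbers at once. Bj\"{o}rner, Frankl and Stanley~\cite{BFS} showed that fine $f$-vectors of $\ba$-colored multicomplexes are realized by color-compressed ones, which are far from unique. Numerical descriptions were given for types $(1,1)$ and $(1,1,1)$ by Walker~\cite{Walker} and Frohmader~\cite{Frohmader}. For arbitrary types, Chong~\cite{ChongReps} gave a characterization by labeled trees that encode a decomposition of the complex. We show that, asymptotically, a number of real parameters depending only on $\ba$ is enough.

Let $\mathcal{F}(\ba)$ be the set of all finite limits of arrays $\big(f_{\bb}(M_\nu)/N_\nu^{|\bb|}\big)_{{\bf 0}\neq\bb\leq\ba}$, where the $M_\nu$ are $\ba$-colored multicomplexes and $N_\nu\to\infty$. If the variables $v$ of a multicomplex $M$ carry weights $x_v\geq 0$, give the monomial $\prod_v v^{m_v}$ the weight $\prod_v x_v^{m_v}/m_v!$, and let $F_{\bb}(M,\bx)$ be the total weight of the monomials of multidegree $\bb$.

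\begin{theorem}\label{main-thm-limit}
Let $D=\prod_i(a_i+1)-1$. Then $\mathcal{F}(\ba)$ is the set of all arrays $(F_{\bb}(M,\bx))_{{\bf 0}\neq\bb\leq \ba}$, where $M$ is an $\ba$-colored multicomplex with at most $D$ variables of each color and $\bx\geq{\bf 0}$. In particular, $\mathcal{F}(\ba)$ is semialgebraic. It does not change if only complexes are allowed in its definition.
\end{theorem}

The numbers of variables of each color are among the coordinates. Hence Theorem~\ref{main-thm-limit} also describes the asymptotic Hilbert functions of quotients of colored quotient rings whose compositions grow in any prescribed proportion. By Tarski's theorem, it is decidable whether a polynomial inequality with rational coefficients holds on $\mathcal{F}(\ba)$.

Finally, Chong~\cite{Chong} records the explicit characterization of all Macaulay-Lex ideals as an open problem. Our last result shows that, unless $\mathrm{NP}=\mathrm{coNP}$, no characterization can supply efficiently checkable certificates.

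\begin{theorem}\label{main-thm-coNP}
Deciding whether a monomial ideal is Macaulay-Lex is coNP-complete for the class of ideals that contain the squares of the variables and all monomials of degree $3$.
\end{theorem}

Some of our tools have well-known antecedents. Working one color at a time goes back to \cite{BFS}, and Bukh~\cite{Bukh} used real binomial coefficients to pass to a continuous shadow problem in a product. Our modifications of links are in the spirit of Zykov~\cite{Zykov} and Motzkin-Straus~\cite{MS}. The two main new steps are a concavity argument that bounds the number of distinct links (Lemma~\ref{lemma:few}), and a recoloring argument that forces an optimal complex to be complete (Proposition~\ref{prop:complete}).

Section~\ref{sec:Prelim} collects notation and the classical shadow inequalities. Section~\ref{sec:Shells} reduces all our problems to boundedly many parameters and proves Theorem~\ref{main-thm-limit}. Theorems~\ref{main-thm-KK}, \ref{main-thm-equal} and \ref{main-thm-coNP} are proven in Sections~\ref{sec:Optimal}, \ref{sec:Equal} and \ref{sec:coNP} respectively. Section~\ref{sec:Further} contains an application and the questions that we leave open.

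\section{Shadows and weighted multicomplexes}\label{sec:Prelim}
Let $\mathbb{N}$ and $\mathbb{P}$ be the sets of non-negative and positive integers, and let $[n]=\{1,\dots,n\}$. Tuples are compared coordinatewise, $|\bb|$ is the sum of the entries of $\bb$, and $\be_i$ is the $i$-th unit vector. Multicomplexes are finite and contain $1$, and a color class may be empty. The empty set is allowed as a subcomplex. Note that $f_j$ counts faces with $j$ vertices.

A multicomplex is {\it $\eps$-admissible} if $\eps=1$, or if $\eps\in\{-1,0\}$ and it is a simplicial complex. When $\eps$ is fixed, we write $\phi_d$ for $\phi_d^\eps$. For $d\geq 1$, the function $\phi_d$ is continuous, vanishes at $0$, and increases strictly to infinity once it is positive.

\begin{theorem}\label{thm:classical}
Let $M$ be $\eps$-admissible and $d\geq 2$. If $f_d(M)=\phi_d(t)>0$, then $f_{d-1}(M)\geq\phi_{d-1}(t)$.
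\end{theorem}

\begin{proof}
The case $\eps=-1$ is due to Lov\'{a}sz~\cite[Problem 13.31]{Lovasz}, and the case $\eps=1$ to Bj\"{o}rner, Frankl and Stanley~\cite{BFS}. For $\eps=0$, apply the Loomis-Whitney inequality~\cite{LW} to the set of ordered faces of degree $d$. This gives $(d!f_d)^{d-1}\leq((d-1)!f_{d-1})^d$.
\end{proof}

\begin{lemma}\label{lemma:kappa}
Let $\kappa_d:=\phi_d''/\phi_d'$. If $d\geq 1$, $t>0$ and $t+d\eps>0$, then $\kappa_{d+1}(t)\geq\kappa_d(t)$.
\end{lemma}

\begin{proof}
On this range, $(d+1)\phi'_{d+1}/\phi'_d=t+d\eps+\phi_d/\phi_d'$. The right-hand side is positive, and it is increasing because $\phi_d'/\phi_d=\sum_{i<d}(t+i\eps)^{-1}$ is decreasing. Its logarithmic derivative is $\kappa_{d+1}-\kappa_d$.
\end{proof}

Let $(M,\bx)$ be a weighted $\ba$-colored multicomplex, and put $F_j:=\sum_{|\bb|=j}F_{\bb}$. Replace each variable $v$ by $\lfloor Nx_v\rfloor$ vertices of the same color. Declare a set of vertices to be a face if it meets these classes in $m_v$ elements, where $\prod_v v^{m_v}\in M$. The resulting {\it blow-up} $M_N$ is an $\ba$-colored complex, and
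\begin{equation}\label{eqn:blowup}
f_{\bb}(M_N)=\big(F_{\bb}(M,\bx)+o(1)\big)N^{|\bb|}\qquad(N\to\infty).
\end{equation}

\section{Reduction to boundedly many parameters}\label{sec:Shells}
Fix $\eps\in\{-1,0,1\}$. We first prove an analytic lemma, and then apply it to one color at a time.

\begin{lemma}\label{lemma:few}
Let $A$ be a finite poset and $d:A\to\mathbb{P}$ an order-preserving map. For an order-reversing map $\rho:A\to[0,\infty)$, let $u(\rho):=\big(\phi_{d(\alpha)}(\rho(\alpha))\big)_{\alpha\in A}$. Let $g_1,\dots,g_r,h$ be linear forms on $\mathbb{R}^A$ with non-negative coefficients, such that all coefficients of their sum are positive. Then for every order-reversing $\rho_0$, there is an order-reversing $\rho$ that takes at most $r$ distinct positive values and satisfies
\[
g_j(u(\rho))=g_j(u(\rho_0))\quad\text{for all }j\in[r],\qquad h(u(\rho))\leq h(u(\rho_0)).
\]
\end{lemma}

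\begin{proof}
Put $z_j=g_j(u(\rho_0))$. For $C\geq 1$, let
\[
\Psi(u):=h(u)+C\sum_{j=1}^r(g_j(u)-z_j)^2+C^{-1}\sum_{\alpha\in A}(1-e^{-u_\alpha}).
\]
Since $\Psi(u(\rho))\to\infty$ as $\max\rho\to\infty$, some order-reversing $\rho$ minimizes $\Psi(u(\rho))$. If $\eps=-1$, reset $\rho(\alpha)$ to $0$ whenever $\rho(\alpha)\leq d(\alpha)-1$. This keeps $\rho$ order-reversing and does not change $u(\rho)$. Thus, in all cases, $\phi_{d(\alpha)}$ is smooth and has positive derivative near $\rho(\alpha)$ whenever $\rho(\alpha)>0$.

Let $t_1<\dots<t_q$ be the positive values of $\rho$. We claim that $q\leq r$. Let $A_s=\rho^{-1}(t_s)$, and for $\alpha\in A_s$ let $p_\alpha=\frac{\partial\Psi}{\partial u_\alpha}(u(\rho))\,\phi'_{d(\alpha)}(t_s)$. The map $\rho$ remains order-reversing if we move its value on all of $A_s$ slightly in either direction. It also remains order-reversing if we slightly lower its value on $\{\alpha\in A_s:d(\alpha)\geq j\}$. Minimality therefore gives
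\[
\sum_{\alpha\in A_s}p_\alpha=0,\qquad \sum_{\alpha\in A_s,\ d(\alpha)\geq j}p_\alpha\leq 0\quad\text{for all }j.
\]
By Lemma~\ref{lemma:kappa} and summation by parts,
\begin{equation}\label{eqn:abel}
\sum_{\alpha\in A_s}p_\alpha\,\kappa_{d(\alpha)}(t_s)\leq 0 .
\end{equation}

Suppose $q>r$. For $\xi\in\mathbb{R}^q$, define $\dot u_\alpha=\xi_s\phi'_{d(\alpha)}(t_s)$ if $\alpha\in A_s$, and $\dot u_\alpha=0$ if $\rho(\alpha)=0$. We can choose $\xi\neq 0$ with $g_j(\dot u)=0$ for all $j\in[r]$. Replace each $t_s$ by $t_s+\tau\xi_s$, which is allowed for small $|\tau|$. The second derivative of $\Psi$ at $\tau=0$ equals
\[
-C^{-1}\sum_{\alpha\in A}e^{-u_\alpha}\dot u_\alpha^2+\sum_{s=1}^q\xi_s^2\sum_{\alpha\in A_s}p_\alpha\,\kappa_{d(\alpha)}(t_s).
\]
This is negative by \eqref{eqn:abel}, which contradicts minimality and proves the claim.

Now let $C\to\infty$. The minimum of $\Psi$ is at most $h(u(\rho_0))+|A|/C$. Hence the minimizers stay bounded, and any limit point satisfies the required equations and inequality. A limit of order-reversing maps with at most $r$ positive values is again such a map.
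\end{proof}

Consider finite posets $P_1,\dots,P_n$ whose elements have degrees and non-negative weights. Give an element of $P_1\times\dots\times P_n$ the tuple of degrees and the product of the weights of its coordinates. For an order ideal $I$ of the product, let $f_{\bb}(I)$ be the total weight of its elements of multidegree $\bb$. An $\eps$-admissible $\ba$-colored multicomplex is such an order ideal. Here $P_i$ consists of the monomials in $X_i$ of degree at most $a_i$ (squarefree if $\eps\neq 1$), each of weight $1$.

\begin{definition}
Let $0=t_0<t_1<\dots<t_q$. The {\it shell poset} of color $i$ with {\it radii} $t_1,\dots,t_q$ is the product of chains $[a_i]\times[q]$ with a least element $\hat{0}$ adjoined. The element $\hat 0$ has degree $0$ and weight $1$. The element $(d,s)$ has degree $d$ and weight $\phi_d(t_s)-\phi_d(t_{s-1})$. A {\it template} is a non-empty order ideal in a product of shell posets, one for each color.
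\end{definition}

\begin{proposition}\label{prop:reduction}
Let $M$ be an $\eps$-admissible $\ba$-colored multicomplex, and let $G_1,\dots,G_r,H$ be linear combinations of the $f_{\bb}$ with non-negative coefficients. Then there is a template $T$ with at most $r$ radii of each color such that $G_j(T)=G_j(M)$ for all $j\in[r]$ and $H(T)\leq H(M)$. If $f_{\be_i}$ is one of the $G_j$, then the radii of color $i$ are at most $f_{\be_i}(M)$.
\end{proposition}

\begin{proof}
We replace the posets $P_1,\dots,P_n$ by shell posets in turn. Suppose the current order ideal is $I\subseteq P_i\times Q$, where $P_i$ is still a poset of monomials and $Q$ is the product of the other current factors. Let $J=\{y\in Q:(1,y)\in I\}$. For $y\in J$, the fiber $M_y=\{m\in P_i:(m,y)\in I\}$ is an $\eps$-admissible multicomplex.

Define $\rho_0$ on $[a_i]\times J$ by $\phi_d(\rho_0(d,y))=f_d(M_y)$, with $\rho_0(d,y)=0$ if $f_d(M_y)=0$. This map is order-reversing in $y$ because the fibers are nested, and in $d$ by Theorem~\ref{thm:classical}. Conversely, any order-reversing $\rho$ on $[a_i]\times J$ with positive values $t_1<\dots<t_q$ defines an order ideal
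\[
I_\rho:=\big(\{\hat 0\}\times J\big)\cup\big\{((d,s),y):y\in J,\ t_s\leq\rho(d,y)\big\}
\]
in the product of a shell poset with $Q$. The weights of the elements $(d,s)$ with $t_s\leq\rho(d,y)$ sum to $\phi_d(\rho(d,y))$. So each $f_{\bb}(I_\rho)$ is a constant plus a non-negative linear combination of the numbers $\phi_d(\rho(d,y))$, and $f_{\bb}(I_{\rho_0})=f_{\bb}(I)$.

Let $A\subseteq[a_i]\times J$ consist of the pairs with positive coefficient in $G_1+\dots+G_r+H$. Apply Lemma~\ref{lemma:few} to $\rho_0|_A$. Extend the resulting $\rho$ to $[a_i]\times J$ by letting $\rho(\beta)$ be the maximum of $\rho(\alpha)$ over $\alpha\in A$ with $\alpha\geq\beta$, or $0$ if there is no such $\alpha$. Then $I_\rho$ has at most $r$ radii of color $i$, has the same values of the $G_j$ as $I$, and has no larger value of $H$. The other factors are unchanged, so we can proceed to the next color.

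Finally, $\rho$ is largest at the least element of $[a_i]\times J$, where its value is $f_{\be_i}(I_\rho)$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm-limit}]
By \eqref{eqn:blowup}, every array $(F_{\bb}(M,\bx))$ is a limit of normalized fine $f$-vectors of complexes. Conversely, consider a point of $\mathcal{F}(\ba)$, given by $M_\nu$ and $N_\nu$. Apply Proposition~\ref{prop:reduction} to $M_\nu$ with $\eps=1$ and $H=0$, taking as the $G_j$ all $D$ numbers $f_{\bb}$ with $\bb\neq{\bf 0}$. The radii obtained are $O(N_\nu)$. After passing to a subsequence, the numbers of radii and the order ideal $T$ do not depend on $\nu$, and the $s$-th radius of color $i$, divided by $N_\nu$, converges to some $t_{i,s}$. Put $t_{i,0}=0$.

Introduce a variable $v_{i,s}$ of color $i$ and weight $t_{i,s}-t_{i,s-1}$ for each radius. Send a monomial of degree $d\geq 1$ in the variables of color $i$ to $(d,s)$, where $s$ is the largest index occurring in it, and send $1$ to $\hat 0$. This map preserves order, so the preimage of $T$ is an $\ba$-colored multicomplex $M$. The monomials sent to $(d,s)$ have total weight $(t_{i,s}^d-t_{i,s-1}^d)/d!$. This is the limit of the weight of $(d,s)$ divided by $N_\nu^d$. Hence the given point is $(F_{\bb}(M,\bx))$.

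There are finitely many possible $M$, so $\mathcal{F}(\ba)$ is semialgebraic by the Tarski-Seidenberg theorem.
\end{proof}

\section{Optimal multicomplexes are complete}\label{sec:Optimal}
Throughout this section, $\ell$ and $k$ are as in Theorem~\ref{main-thm-KK}. A {\it pattern} is a non-empty order ideal $B$ of $\{\bb\in\mathbb{N}^n:\bb\leq\ba\}$, that is, an $\ba$-colored multicomplex with one variable of each color. Its support $\supp B$ is $\{i:\be_i\in B\}$. We call $B$ {\it complete} if it contains every $\bb\leq\ba$ with $|\bb|=k$. It then contains every $\bb\leq\ba$ with $|\bb|\leq k$. For any set $L\subseteq\mathbb{N}^n$ of multidegrees and any $\bx\in[0,\infty)^n$, let
\[
F^\eps_j(L,\bx):=\sum_{\bb\in L,\ |\bb|=j}\ \prod_{i=1}^n\phi^\eps_{b_i}(x_i),
\]
and write $F_j$ for $F_j^0$, in agreement with Section~\ref{sec:Prelim}.

A template with at most one radius of each color is a pair $(B,\bx)$. So Proposition~\ref{prop:reduction}, with $r=1$, shows that for every $\eps$-admissible $\ba$-colored multicomplex $M$ there is a pair $(B,\bx)$ with
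\begin{equation}\label{eqn:pattern}
F_k^\eps(B,\bx)=f_k(M)\qquad\text{and}\qquad F_\ell^\eps(B,\bx)\leq f_\ell(M).
\end{equation}
In this section, we define $\gamma$ as the infimum of $F_\ell/F_k^{\ell/k}$ over all pairs $(B,\bx)$ with $F_k>0$, and we call a pair {\it optimal} if it attains $\gamma$. By \eqref{eqn:pattern} with $\eps=0$, every $\ba$-colored complex satisfies $f_\ell\geq\gamma f_k^{\ell/k}$. By \eqref{eqn:blowup}, it follows that
\begin{equation}\label{eqn:weighted}
F_\ell(M,\bx)\geq\gamma F_k(M,\bx)^{\ell/k}
\end{equation}
for every weighted $\ba$-colored multicomplex, with any number of variables.

\begin{proposition}\label{prop:complete}
If $(B,\bx)$ is optimal, then $B$ is complete and all $x_i$ are positive.
\end{proposition}

\begin{proof}
Let $B^*\subseteq B$ consist of the elements of positive weight. Among the optimal pairs $(C,\by)$ with $C\subseteq B^*$, choose one with $C$ minimal under inclusion. It suffices to show that $C$ is complete. By minimality, $C$ is generated by its elements of degree $k$, and $y_i>0$ for all $i\in\supp C$.

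Let $\mu=\ell F_\ell(C,\by)/(kF_k(C,\by))$. Define an additive function on subsets $L\subseteq C$ by
\[
v(L):=\mu F_{k-1}(L,\by)-F_{\ell-1}(L,\by).
\]
Write $C_i:=\{\bb:\bb+\be_i\in C\}$ for the link of the $i$-th variable. Since $\partial F_j(C,\by)/\partial y_i=F_{j-1}(C_i,\by)$, optimality gives
\begin{equation}\label{eqn:stationary}
v(C_i)=0\qquad\text{for all }i\in\supp C.
\end{equation}
Next, let $i\in[n]$, and let $L$ be a subcomplex of $C$ in which $b_i<a_i$ throughout. Adjoin to $C$ a new variable of color $i$ and weight $\tau$, together with its products with the elements of $L$. The result is $\ba$-colored, and each $F_j$ increases by $\tau F_{j-1}(L,\by)$. Differentiating \eqref{eqn:weighted} at $\tau=0$ yields
\begin{equation}\label{eqn:newvariable}
v(L)\leq 0\qquad\text{for every such }L.
\end{equation}

{\it Step 1: A convexity property.} Let $i\in\supp C$, and let $L$ be a subcomplex of $C_i$ with $v(L)=0$. Let $E$ be either $L$ or $C_i\setminus L$, so that $v(E)=0$. Denote by $\Lambda_{i,E}(t)$ the value of $\mu F_k-F_\ell$ on the set $E+\be_i$, when $y_i$ is replaced by $t$. We claim that
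\begin{equation}\label{eqn:convex}
\Lambda_{i,E}(t)\geq\Lambda_{i,E}(y_i)\qquad\text{for all }t\geq 0.
\end{equation}
Let $E_{\geq d}=\{\bb\in E:b_i\geq d\}$. Removing $E_{\geq d}$ from $L$ (if $E=L$) or from $C_i$ (if $E=C_i\setminus L$) leaves a subcomplex. Hence $v(E_{\geq d})\geq 0$ by \eqref{eqn:stationary} and \eqref{eqn:newvariable}. With $s=t/y_i$, summation by parts gives
\[
\Lambda_{i,E}'(t)=\sum_{d\geq 1}v(E_{\geq d})(s^d-s^{d-1}).
\]
This is non-positive for $t<y_i$ and non-negative for $t>y_i$, which proves \eqref{eqn:convex}.

{\it Step 2: Let $i\in\supp C$, and let $L$ be a subcomplex of $C_i$ that contains an element of degree $\ell-1$. If $v(L)\geq 0$, then $L=C_i$.} By \eqref{eqn:newvariable} we have $v(L)=0$, so $L$ also contains an element of degree $k-1$. Suppose $E=C_i\setminus L$ is non-empty. Then $C'=C\setminus(E+\be_i)$ is a smaller pattern. Choose $t\geq y_i$ so that, with $y_i$ replaced by $t$, the value of $F_k$ on $C'$ equals $F_k(C,\by)$. In passing from $C$ to $C'$, the quantity $\mu F_k-F_\ell$ changes by
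\[
\big(\Lambda_{i,L}(t)-\Lambda_{i,L}(y_i)\big)+\big(\Lambda_{i,E}(0)-\Lambda_{i,E}(y_i)\big),
\]
which is non-negative by \eqref{eqn:convex}. So $F_\ell$ does not increase and the new pair is optimal. This contradicts the minimality of $C$.

{\it Step 3: If $i,j\in\supp C$ are distinct, then $C_i\cap C_j$ contains an element of degree $\ell-1$.} Suppose first that $\be_i+\be_j\notin C$, so that no element of $C$ involves both variables. Delete the $j$-th variable, and increase $y_i$ to the value $t$ that restores $F_k$. Then $\mu F_k-F_\ell$ changes by
\[
\big(\Lambda_{i,C_i}(t)-\Lambda_{i,C_i}(y_i)\big)+\big(\Lambda_{j,C_j}(0)-\Lambda_{j,C_j}(y_j)\big)\geq 0,
\]
which again contradicts minimality. Thus some $\bb\in C$ of degree $k$ satisfies $\bb\geq\be_i+\be_j$. The element $\bb-\be_i-\be_j$ lies in $C_i\cap C_j$ and has degree $k-2\geq\ell-1$.

{\it Step 4: Recoloring.} Let $i,j\in\supp C$ be distinct, and set
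\[
L:=\{\bb\in C_j:\ b_i=a_i\ \text{ or }\ \bb\in C_i\}.
\]
This is a subcomplex of $C_j$, because $\bb-\be_i\in C_i$ for every $\bb\in C$ with $b_i=a_i$. The disjoint union
\[
C_i\sqcup(C_j\setminus L)=C_i\cup\{\bb\in C_j:b_i<a_i\}
\]
is a subcomplex of $C$ in which $b_i<a_i$. By \eqref{eqn:stationary} and \eqref{eqn:newvariable}, we get $v(C_j\setminus L)\leq 0$, and hence $v(L)\geq 0$. Since $L\supseteq C_i\cap C_j$, Steps 2 and 3 show that $L=C_j$. In other words, if $\bb\in C$ has $b_j>0$ and $b_i<a_i$, then $\bb-\be_j+\be_i\in C$. Any two elements $\bb\leq\ba$ of degree $k$ supported on $\supp C$ are joined by a sequence of such exchanges, so $C$ contains all of them.

{\it Step 5: All colors occur.} Suppose some color $h$ is not in $\supp C$. For distinct $i,j\in\supp C$, apply \eqref{eqn:newvariable} to the color $h$ and the subcomplex $C_i\cup C_j$. Together with \eqref{eqn:stationary}, this gives $v(C_i\cap C_j)\geq 0$, so $C_i=C_j$ by Steps 2 and 3. Therefore $\bb-\be_j+\be_i\in C$ whenever $\bb\in C$, $b_j>0$ and $i\in\supp C$. It follows that $k\be_i\in C$, contrary to $k>a_i$. Hence $\supp C=[n]$, and $C$ is complete by Step 4.
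\end{proof}

The next lemma shows that optimal pairs exist. It also transfers Proposition~\ref{prop:complete} to $\eps=\pm 1$.

\begin{lemma}\label{lemma:compact}
Fix $\eps$ and a pattern $B$. Consider a sequence of pairs $(\bx,N)$ with $N\to\infty$, such that
\[
F_k^\eps(B,\bx)=N^k\qquad\text{and}\qquad F_\ell^\eps(B,\bx)\leq(\gamma+o(1))N^\ell .
\]
Then $B$ is complete, and along a subsequence $\bx/N$ converges to some $\by\in(0,\infty)^n$ for which $(B,\by)$ is optimal.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\bx/N\to\by\in[0,\infty]^n$. Let $B'$ consist of the $\bb\in B$ such that $0<y_i<\infty$ whenever $b_i>0$. Write $w_{\bb}=\prod_i\phi_{b_i}(x_i)$.

Suppose that $\bb\in B$ has degree $k$ and that $w_{\bb}\geq\delta N^k$ along a further subsequence, where $\delta>0$. List the numbers $x_i$, each repeated $b_i$ times, as $z_1\geq\dots\geq z_k$. Let ${\bf c}\leq\bb$ be the multidegree of the first $\ell$ entries. Since $\phi_{d+1}(t)\leq(t+k)\phi_d(t)$ for $d<k$, we have
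\[
\delta N^k\leq w_{\bf c}\prod_{j>\ell}(z_j+k),\qquad\text{while}\qquad w_{\bf c}\leq F_\ell^\eps(B,\bx)=O(N^\ell).
\]
Hence $\prod_{j>\ell}(z_j+k)$ is at least a positive constant times $N^{k-\ell}$. It follows that $z_1,\dots,z_{\ell+1}$ are at least a positive constant times $N$. Then $w_{\bf c}$ has the order of $z_1\cdots z_\ell$, which forces $z_1=O(N)$. The bound on the product now shows that $z_k$ is also at least a positive constant times $N$. Thus $\bb\in B'$.

Consequently, the elements of $B\setminus B'$ contribute $o(N^k)$ to $F_k^\eps(B,\bx)$. Let $\by'$ be obtained from $\by$ by replacing its infinite entries with $0$. Then $F_k(B',\by')=1$ and $F_\ell(B',\by')\leq\gamma$, so $(B',\by')$ is optimal. By Proposition~\ref{prop:complete}, $B'$ is complete and $\by=\by'\in(0,\infty)^n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm-KK}]
There are finitely many patterns, so some minimizing sequence for $\gamma$ has a fixed pattern. Rescale it so that $F_k\to\infty$, and apply Lemma~\ref{lemma:compact} with $\eps=0$. We obtain $\by\in(0,\infty)^n$ with $K^0_\ell(\by)=\gamma K_k^0(\by)^{\ell/k}$. Hence $\gamma$ is the minimum described in (i). The inequality in (i) was noted after \eqref{eqn:pattern}, and the complete complexes with $\lfloor Ny_i\rfloor$ vertices of color $i$ show that it is sharp.

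Suppose (ii) fails for a sequence of multicomplexes $M$ with $f_k(M)=N^k\to\infty$. Choose $t$ with $K_k^\eps(t\by)=N^k$. For large $N$ we have $t\by\geq\ba$, so
\[
f_\ell(M)<K^\eps_\ell(t\by)=(\gamma+o(1))N^\ell .
\]
Choose $(B,\bx)$ as in \eqref{eqn:pattern}, and pass to a subsequence with $B$ fixed. By Lemma~\ref{lemma:compact}, $B$ is complete and all $x_i\to\infty$ along a further subsequence. Then \eqref{eqn:pattern} is the conclusion of (ii), which is a contradiction.
\end{proof}

\section{Colored complexes of type $(a,\dots,a)$}\label{sec:Equal}
Throughout this section, $\ba=(a,\dots,a)$. We show that the only critical points in our minimization problem lie on the diagonal. Let $a<k\leq na$, so that $n\geq 2$, and write $\partial_i=\partial/\partial x_i$. On $[a,\infty)^n$, each $K_j^\eps$ is a symmetric polynomial. By antisymmetry, there is a polynomial $\Omega^\eps$ with
\[
\partial_2K^\eps_k\cdot\partial_1K^\eps_{k-1}-\partial_1K^\eps_k\cdot\partial_2K^\eps_{k-1}=(x_1-x_2)\,\Omega^\eps(\bx).
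\]
It has degree at most $2k-4$, and its homogeneous part of that degree is $\Omega^0$.

\begin{lemma}\label{lemma:Omega}
The polynomial $\Omega^0$ is positive on $(0,\infty)^n$.
\end{lemma}

\begin{proof}
Let $E_a(z)=\sum_{d\leq a}z^d/d!$ and $R(z)=\prod_{i\geq 3}E_a(x_iz)$. Define $p(z)$ and $\delta(z)$ by
\[
p(z)=E_{a-1}(x_1z)E_a(x_2z),\qquad p(z)+(x_1-x_2)\delta(z)=E_a(x_1z)E_{a-1}(x_2z).
\]
Use subscripts for coefficients of powers of $z$. Then $\partial_1K_j^0=(pR)_{j-1}$ and $\partial_2K^0_j=(pR)_{j-1}+(x_1-x_2)(\delta R)_{j-1}$. Expanding gives
\begin{equation}\label{eqn:CB}
\Omega^0=\sum_{0\leq d<e\leq 2a-1}(\delta_ep_d-\delta_dp_e)\big(R_{k-1-e}R_{k-2-d}-R_{k-2-e}R_{k-1-d}\big).
\end{equation}

We claim that $\delta_d/p_d$ is $0$ for $d<a$ and strictly increasing for $a-1\leq d\leq 2a-1$. The first statement is clear. For $a\leq d\leq 2a-1$, a direct calculation gives
\[
\delta_d=\sum_{b=d-a}^{a-1}\frac{x_1^bx_2^{d-1-b}}{a!\,(d-a)!},\qquad p_d=x_2\sum_{b=d-a}^{a-1}\frac{x_1^bx_2^{d-1-b}}{b!\,(d-b)!}.
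\]
Hence $p_d/\delta_d=x_2\,\mathbb{E}\,g_d(Z_d)$, where $g_d(b)=\binom{d}{b}/\binom{d}{a}$, and $Z_d$ takes the value $b\in\{d-a,\dots,a-1\}$ with probability proportional to $(x_1/x_2)^b$.

Let $a\leq d\leq 2a-2$. Then $Z_{d+1}$ is distributed as $Z_d$ conditioned not to take its smallest value, and $Z_{d+1}-1$ is distributed as $Z_d$ conditioned not to take its largest value. So the quantile coupling satisfies $Z_{d+1}-1\leq Z_d\leq Z_{d+1}$, and $Z_d=Z_{d+1}=a-1$ with positive probability. For $d+1-a\leq b\leq a-1$, we have
\[
\frac{g_{d+1}(b)}{g_d(b)}=\frac{d+1-a}{d+1-b}<1,\qquad\frac{g_{d+1}(b)}{g_d(b-1)}=\frac{d+1-a}{b}\leq 1.
\]
Therefore $\mathbb{E}\,g_{d+1}(Z_{d+1})<\mathbb{E}\,g_d(Z_d)$, which proves the claim.

The coefficients $R_0,\dots,R_{(n-2)a}$ are positive and strictly log-concave, since this holds for each factor of $R$ and is preserved under products. So every summand in \eqref{eqn:CB} is non-negative. Since $a<k\leq na$, we can choose $d$ with $a-1\leq d\leq 2a-2$ and $0\leq k-2-d\leq(n-2)a$. The summand with this $d$ and $e=d+1$ is positive.
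\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm-equal}]
By iteration, it suffices to compare $f_k$ with $f_{k-1}$ for $2\leq k\leq na$. If $k\leq a$, then Vandermonde's identity gives $K_j^\eps(t)=\phi_j^\eps(nt)$ for $j\leq k$ and $t\geq a$ (for all $t\geq 0$ if $\eps=0$), and Theorem~\ref{thm:classical} applies. So assume $k>a$ and put $\ell=k-1$.

At a minimum of $K_{k-1}^0/(K_k^0)^{(k-1)/k}$ on $(0,\infty)^n$, the gradients of $K_k^0$ and $K^0_{k-1}$ are parallel. By Lemma~\ref{lemma:Omega} and symmetry, all coordinates of this point are equal. Thus $\gamma=c_{k-1}/c_k^{(k-1)/k}$, and Theorem~\ref{main-thm-KK}(i) gives the inequalities in (i). Conversely, let $(y_j)$ be a non-negative solution, so that the numbers $t_j=(y_j/c_j)^{1/j}$ are weakly decreasing. As the faces of degree $j$ of $M_N$, take all allowed $j$-sets among the first $\lfloor Nt_j\rfloor$ vertices of each color. This is a complex, and $f_j(M_N)/N^j\to y_j$.

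For (ii), let $\eps=\pm1$ and $N$ be large. The set $\{\bx\in[a,\infty)^n:K^\eps_k(\bx)=N^k\}$ is compact. Let $\bx$ minimize $K^\eps_{k-1}$ on it. By Theorem~\ref{main-thm-KK}(ii), it suffices to show that all coordinates of $\bx$ are equal for every large $N$. Comparison with the diagonal point of the set gives $K_{k-1}^\eps(\bx)\leq(\gamma+o(1))N^{k-1}$. By Lemma~\ref{lemma:compact}, every sequence $N\to\infty$ has a subsequence along which $\bx/N\to\by\in(0,\infty)^n$. Along it, $\bx$ is eventually an interior point, so the Lagrange condition gives $(x_1-x_2)\Omega^\eps(\bx)=0$. But $\Omega^\eps(\bx)/N^{2k-4}\to\Omega^0(\by)>0$. Hence $x_1=x_2$ eventually, and the same holds for any other two coordinates.
\end{proof}

\section{Recognizing Macaulay-Lex ideals}\label{sec:coNP}
Let $G$ be a graph on variables $v_1<\dots<v_N$. Let $R_G$ be the quotient of $\Bbbk[v_1,\dots,v_N]$ by the squares, the non-edges of $G$, and all monomials of degree $3$. An ideal of $R_G$ is {\it lex} if each of its graded pieces is spanned by the lexicographically largest non-zero monomials of that degree. The rings $R_G$ are the ones considered in Theorem~\ref{main-thm-coNP}, apart from variables that lie in the ideal and can be discarded.

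\begin{lemma}\label{lemma:graph}
The ring $R_G$ is Macaulay-Lex if and only if, for every $s$, the set $\{v_1,\dots,v_s\}$ spans at least as many edges as any other set of $s$ vertices.
\end{lemma}

\begin{proof}
By passing to initial ideals, we see that $(1,s,e)$ is the Hilbert function of a quotient of $R_G$ if and only if some $s$ vertices span at least $e$ edges. In a quotient by a lex ideal, the surviving variables are $v_1,\dots,v_s$, and the surviving edges are the $e$ lexicographically smallest ones. The edges inside $\{v_1,\dots,v_s\}$ precede all other edges. So a lex ideal with this Hilbert function exists if and only if $v_1,\dots,v_s$ span at least $e$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm-coNP}]
By Lemma~\ref{lemma:graph}, the problem is in coNP. We reduce from the clique problem, which is NP-complete~\cite{Karp}. Let $H$ be a graph on vertices $u_1,\dots,u_h$, and let $3\leq t\leq h$. Let $T$ be the complete $(t-1)$-partite graph with parts of size $p=h^4+h^2$. Order its vertices by cycling through the parts, so that every initial segment induces a Tur\'{a}n graph.

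Form $G$ from the disjoint union of $T$ and $H$ by joining $u_i$ to $d_i=h^2(h+1-i)$ vertices in the first part of $T$, using disjoint sets for different $i$. This is possible since $\sum_i d_i\leq h^4$. Order $G$ by listing $T$ first and then $u_1,\dots,u_h$. A clique that meets both $T$ and $H$ has only two vertices, so $G$ contains a $t$-clique if and only if $H$ does.

If $H$ contains a $t$-clique, then the condition of Lemma~\ref{lemma:graph} fails for $s=t$. Otherwise, Tur\'{a}n's theorem shows that it holds for all $s\leq|V(T)|$. For larger $s$, we must show that for $r<h$, the last $r$ vertices meet the fewest edges among all sets $U$ of $r$ vertices. The last $r$ vertices meet at most $h^4+\binom h2<p$ edges, whereas each vertex of $T$ has degree at least $p$. So we may assume $U\subseteq V(H)$. Then $U$ meets $\sum_{u_i\in U}d_i$ edges outside $H$, and fewer than $h^2$ edges of $H$. The sum is smallest for the last $r$ vertices, by a margin of at least $h^2$. Thus $R_G$ is Macaulay-Lex if and only if $H$ has no $t$-clique.
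\end{proof}

\section{Further remarks}\label{sec:Further}
\subsection{Balanced Cohen-Macaulay complexes}
A pure complex is {\it $\ba$-balanced} if each of its facets has exactly $a_i$ vertices of color $i$. By Stanley~\cite{Stanley} and Bj\"{o}rner-Frankl-Stanley~\cite{BFS}, the fine $h$-vectors of $\ba$-balanced Cohen-Macaulay complexes are exactly the fine $f$-vectors of $\ba$-colored multicomplexes. Our results therefore have the following consequence.

\begin{corollary}
The set of limits of normalized fine $h$-vectors of $\ba$-balanced Cohen-Macaulay complexes is the semialgebraic set $\mathcal{F}(\ba)$. The $h$-vectors of these complexes satisfy Theorems~\ref{main-thm-KK}\textup{(ii)} and \ref{main-thm-equal}\textup{(ii)} with $\eps=1$.
\end{corollary}

\subsection{Unequal types}
If the $a_i$ differ, then the optimal proportions can depend on $\ell$. For $\ba=(2,1)$, we have $K_1^0=x_1+x_2$, $K_2^0=x_1^2/2+x_1x_2$ and $K_3^0=x_1^2x_2/2$. Theorem~\ref{main-thm-KK} gives
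\[
f_1\geq 3\,(f_3/2)^{1/3}\qquad\text{and}\qquad f_2\geq 3\,(f_3^2/2)^{1/3}.
\]
The first inequality is asymptotically tight for complete complexes with $x_1=2x_2$, and the second for those with $x_1=x_2$. This is why Theorem~\ref{main-thm-KK} involves a minimization, and why Theorem~\ref{main-thm-limit} is needed to treat all face numbers together.

\subsection{Open questions}
We do not determine the exact minimum of $f_\ell$ for every value of $f_k$, and our proofs give no explicit values for $m_0$ and $t_0$. It would be interesting to know whether Theorem~\ref{main-thm-equal}(ii) holds with $t_0=a$.

For a colored quotient ring of a given composition, the bound in Theorem~\ref{main-thm-KK} is asymptotically sharp as long as an optimal complete multicomplex fits in the ring. Beyond that range, Theorem~\ref{main-thm-limit} still reduces the asymptotic problem to a finite-dimensional one. We do not know whether its solution is always complete, because the argument of Section~\ref{sec:Optimal} requires room to enlarge a color class.

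\end{document}
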